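# Counting non-transitive stroboscopic maps in periodically perturbed chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baptista, Pereira, Sartorelli, Caldas and Kurths proposed that a periodically perturbed chaotic system has very many, perhaps infinitely many, non-transitive stroboscopic maps when it is phase synchronized, and at most finitely many otherwise. We prove that no synchronization is needed for there to be infinitely many, and we count them. For a dissipative system in $\mathbb R^d$ satisfying a controllability condition, every sampling commensurate with the perturbation gives a measure singular with respect to the natural measure. If the stroboscopic measure has dimension $D$, the number of sampling rates that visibly fail at resolution $\ell$ is $\ell^{-\min(1,\,d-D)+o(1)}$. The controllability condition holds for the driven Chua circuit at every nonzero amplitude and frequency. An example without phase synchronization shows that the proposed finiteness is false.

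## Introduction

An experiment records a trajectory only at discrete times, and one hopes that the record does not depend on the interval chosen. For an autonomous flow with a mixing natural measure this hope is justified. With any sampling interval, the samples of a typical trajectory fill the attractor $\mathcal X$ and are distributed according to the natural measure $\rho$.

Under a perturbation of angular frequency $\omega$, the samples may fill only a subset $\mathcal D$ of $\mathcal X$ and follow another distribution. Baptista et al. [1] attributed this to Phase Synchronization (PS), which means [2] that the phase $\phi$ of the oscillator satisfies

$$\sup_{t\ge0}|\phi(t)-r\omega t|<\infty \tag{1}$$

for some ratio $r$. From experiments and simulations they concluded that PS brings a very large, possibly infinite, number of non-transitive samplings and invariant measures. Without PS they expected at most finitely many. For weak perturbations they expected the sampled measure to equal $\rho$.

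Here we determine which samplings fail and how many of the failures can be seen at a given resolution. None of the results assumes (1) or a threshold amplitude.

**The driven Chua circuit:** The model of [1] is

$$C_1\dot x_1=g(x_2-x_1)-i_{NL}(x_1),\qquad C_2\dot x_2=g(x_1-x_2)+x_3,\qquad L\dot x_3=-x_2-V\sin\omega t. \tag{2}$$

We take $C_1,C_2,L,g,\omega>0$ and $V\ne0$. The characteristic $i_{NL}$ is either $C^\infty$, or continuous and piecewise linear with finitely many breakpoints.

**Stroboscopic sets and measures:** More generally, consider $\dot x=F(x,t)$ in $\mathbb R^d$, $d\ge2$, with time scaled so that $F$ has period 1. To cover both kinds of characteristic we assume throughout:

**(S)** $F$ is locally Lipschitz, it is $C^\infty$ on an open set $O\subset\mathbb R^d\times\mathbb R/\mathbb Z$, and every solution lies in $O$ at almost every time.

Let $\Phi_t$ be the solution map from time $0$ to time $t$, and put $P=\Phi_1$. The difference of two solutions obeys a linear equation with bounded matrix, and this matrix tends to $\partial_xF$ at almost every time as the solutions approach each other. By dominated convergence and Gronwall's inequality, $\Phi_t(x)$ is $C^1$ in $(x,t)$ and satisfies the variational equation.

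Let $\mathcal D_0$ be a nonempty compact set with $P\mathcal D_0=\mathcal D_0$, and let $\mu_0$ be an ergodic $P$-invariant probability on it. Define

$$\mathcal D_\theta=\Phi_\theta\mathcal D_0,\qquad \mu_\theta=(\Phi_\theta)_*\mu_0,\qquad \mathcal X=\bigcup_\theta\mathcal D_\theta,\qquad \rho=\int_0^1\mu_\theta\,d\theta .$$

The measure $\mu=\mu_\theta\,d\theta$ is ergodic for the flow on $\mathbb R^d\times\mathbb R/\mathbb Z$. When $\mathcal D_0$ and $\mu_0$ are the attractor and natural measure of $P$, the objects $\mathcal X$ and $\rho$ are the attractor and natural measure seen by continuous observation. Sampling $q$ times per period, starting at time $\theta$, gives instead

$$\mathcal D_{q,\theta}=\bigcup_{i=0}^{q-1}\mathcal D_{\theta+i/q},\qquad \rho_{q,\theta}=\frac1q\sum_{i=0}^{q-1}\mu_{\theta+i/q}.$$

To model finite resolution, fix a smooth probability density $\psi$ supported in the unit ball and put $\psi_\ell(y)=\ell^{-d}\psi(y/\ell)$.

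**Definition 1:** A sampling is *non-transitive* if the sampled set is not dense in $\mathcal X$. This is the condition $\mathcal D\not\equiv\mathcal X$ of [1] at sufficiently fine resolution. For $0<c<1$, the *discrepancy* and the *number of failing rates* at resolution $\ell$ are

$$\Delta_\ell(q,\theta)=\tfrac12\|\psi_\ell*(\rho_{q,\theta}-\rho)\|_{L^1}\in[0,1],\qquad N_c(\ell,\theta)=\#\{q\ge1:\Delta_\ell(q,\theta)>c\}.$$

**Definition 2:** On $O$ put $\mathcal LK=\partial_tK+(\partial_xK)F-(\partial_xF)K$ and $K_j=\mathcal L^jF$, so that $K_1=\partial_tF$. The perturbation is *effective* if, along each solution starting in $\mathcal D_0$, the vectors $K_0,K_1,K_2,\dots$ span $\mathbb R^d$ at almost every time.

This is a controllability condition of Silverman–Meadows type [3]. It fails for autonomous systems and holds for generic smooth periodic $F$. Indeed, $K_j$ equals $\partial_t^jF$ plus terms with fewer time derivatives. The jets at which $K_1,\dots,K_{2d+1}$ fail to span therefore have codimension $d+2$, and by Thom's transversality theorem a generic $F$ avoids them.

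The work that followed [1] concentrated on *localized* sets, which avoid a neighborhood of an entire cross section of the attractor. In [4], special non-transitive maps were shown to imply PS for a class of phase-coherent oscillators. In [5], PS was shown to produce localized sets for general sampling events. Localization is stronger than non-transitivity, and our results do not contradict these criteria. We know of no earlier proof of the infinitude suggested in [1], and of no count of the failing rates.

The measure $\rho$ is one specific projection of $\mu$, so theorems on typical observables [6] do not apply to it. The closest result is that of Ledrappier and Lindenstrauss [7], who found the dimension of the projection to a surface of a measure invariant under its geodesic flow. The direct analogue fails in higher dimension [8]. Our main external tool is the restricted projection theorem of Gan, Guo and Wang [9]. Such theorems were applied to unions of lines in [10], and linearization between two scales is a method of [11]. The idea of raising the dimension of a disc one step at a time comes from Krener's accessibility argument [12].

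We now state the results. In all three theorems the perturbation is assumed effective.

**Theorem 1 (sets):** *If $\mathcal D_0$ has empty interior in $\mathbb R^d$, then $\mathcal D_{q,\theta}$ is nowhere dense in $\mathcal X$ for every $q$ and every $\theta$.*

The hypothesis is clearly necessary. It holds, for instance, when $P$ contracts volume on $\mathcal D_0$.

**Theorem 2 (measures):** *Exactly one of the following holds.*

*(a) $\mu_0$ is absolutely continuous, and $\rho_{q,\theta}\ll\rho$ for every $q$ and $\theta$.*

*(b) $\rho_{q,\theta}\perp\rho$ for every $q$ and $\theta$. Moreover, for every $\theta$, we have $\mu_\theta\perp\mu_{\theta'}$ for almost every $\theta'$.*

*If the system is dissipative, meaning $\int\log\det\partial_xP\,d\mu_0<0$, then (b) holds.*

We say that a measure $\nu$ *has dimension* $D$ if $\log\nu(B(x,t))/\log t\to D$ as $t\to0$ for $\nu$-almost every $x$.

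**Theorem 3 (the count):** *Suppose $\mu_0$ has dimension $D$, and put $\kappa=\min(1,d-D)$. Then, for almost every $\theta$ and every $c\in(0,1)$,*

$$\lim_{\ell\to0}\frac{\log\big(1+N_c(\ell,\theta)\big)}{\log(1/\ell)}=\kappa. \tag{3}$$

*If $D\le d-1$, this holds for every $\theta$. For each $\varepsilon>0$, we have $\Delta_\ell(q,\theta)\to1$ uniformly in $\theta$ and in $q\le\ell^{-\kappa+\varepsilon}$. In a dissipative system $\kappa>0$.*

**The turning of the velocity:** All the proofs use the velocity pulled back to the initial time,

$$w_x(s)=\partial_x\Phi_s(x)^{-1}F(\Phi_sx,s).$$

For an autonomous flow this vector is constant. In general, while the solution is in $O$, the variational equation gives

$$w_x^{(j)}(s)=\partial_x\Phi_s(x)^{-1}K_j(\Phi_sx,s). \tag{4}$$

A *$k$-disc* will mean a $k$-dimensional embedded $C^1$ open disc in $\mathbb R^d$. A $0$-disc is a point, with counting measure as its volume.

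**Lemma 1:** *Let $x\in\mathcal D_0$.*

*(i) If $S$ is a $k$-disc through $x$ and $k<d$, then for almost every $s$ the map $(y,t)\mapsto\Phi_t(y)$, $y\in S$, is an immersion at $(x,s)$.*

*(ii) For almost every $s$, the vectors $K_0,\dots,K_{d-1}$ are independent at $(\Phi_sx,s)$.*

*Proof.* Call $s_0$ regular if the $K_j$ span $\mathbb R^d$ at that time. Almost every time is regular. By (4), for each $\xi\ne0$ the function $\xi\cdot w_x$ vanishes to at most finite order at a regular time. Its regular zeros are thus isolated, hence countable. Taking $\xi\perp T_xS$ gives $w_x(s)\notin T_xS$ for almost every $s$, which is (i).

At a regular $s_0$, choose linear coordinates in which the components of $w_x$ vanish to distinct orders $a_1<\dots<a_d$. The leading term of their Wronskian is a nonzero multiple of

$$\prod_{i<j}(a_j-a_i)\,(s-s_0)^{\sum a_i-d(d-1)/2}.$$

So the regular zeros of the Wronskian are also countable, and (4) gives (ii). ∎

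The next lemma is a weak form of the Lyapunov dimension bound [13]. We include a proof because $P$ may be only $C^1$.

**Lemma 2:** *In a dissipative system $\mu_0$ is not absolutely continuous. If it has dimension $D$, then $D<d$.*

*Proof.* Write $\int\log\det\partial_xP\,d\mu_0=-3\chi$. By Birkhoff's theorem, the measure of $E_n=\{x\in\mathcal D_0:\det\partial_xP^n\le e^{-2\chi n}\}$ tends to 1. Choose $A>0$ so that $e^A$ exceeds a Lipschitz constant of $P^{-1}$ near $\mathcal D_0$, and put $r_n=e^{-An}$.

A point within $r_n$ of $P^nE_n$ follows the backward orbit of a point of $P^nE_n$ for $n$ steps, with error tending to zero. By uniform continuity of the Jacobian, the $r_n$-neighborhood of $P^nE_n$ has volume at most $Ce^{-\chi n}$. Thus $P^nE_n$, whose measure tends to 1, is covered by $Cr_n^{\chi/A-d}$ balls of radius $r_n$. This excludes absolute continuity and gives $D\le d-\chi/A$. ∎

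**Proof of Theorem 1:** Let $U\subset\mathbb R^d$ be an open set meeting $\mathcal X$. Let $k$ be the largest dimension of a disc contained in $\mathcal D_s\cap U$ for some $s$. Every $\mathcal D_s$ has empty interior, so $0\le k<d$.

Write such a disc as $\Phi_{s_0}S$ with $S\subset\mathcal D_0$. Lemma 1(i), applied at a time close to $s_0$, shows that $\mathcal X\cap U$ contains a $(k+1)$-disc. If the finitely many closed sets $\mathcal D_{\theta+i/q}$ covered this disc, one of them would contain a relatively open piece of it. That contradicts the choice of $k$. Hence the closed set $\mathcal D_{q,\theta}$ has empty interior in $\mathcal X$. ∎

For additive forcing $F=f(x)+b\sin2\pi t$ with $b\neq0$, non-transitivity needs neither effectiveness nor empty interior. Let $x^*$ maximize $b\cdot x$ on $\mathcal X$. If $x^*\in\mathcal D_s$, then $b\cdot F(x^*,s)=0$, which determines $\sin2\pi s$. So $\mathcal D_{q,\theta}\ne\mathcal X$ except for at most two values of $\theta$ modulo $1/q$.

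**Proof of Theorem 2:** If $\mu_0$ is absolutely continuous, then $\theta\mapsto\mu_\theta$ is continuous in total variation. A $\rho$-null set is therefore null for every $\mu_\theta$, which gives (a).

Suppose now that $\mu_0$ is not absolutely continuous. By Lemma 2 this includes the dissipative case. Call a Borel set *$k$-thin* if it meets every $k$-disc in a set of zero $k$-dimensional volume. The only $0$-thin set is the empty set, and the $d$-thin sets are the Lebesgue null sets. Thinness is preserved by countable unions and by $C^1$ diffeomorphisms.

Let $k$ be the least integer for which some $k$-thin set $Z_0\subset\mathcal D_0$ has $\mu_0(Z_0)>0$. Then $1\le k\le d$. By ergodicity the $k$-thin set $\bigcup_{n\in\mathbb Z}P^nZ_0$ has full measure. Hence every $\mu_\theta$, and every $\rho_{q,\theta}$, is carried by a $k$-thin set.

We claim that $\rho(Z)=0$ for every $k$-thin set $Z$. Consider the Borel set

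$$Z'=\big\{x\in\mathcal D_0:\ \mathrm{Leb}\{s\in[0,1]:\Phi_sx\in Z\}>0\big\},$$

and let $S$ be a $(k-1)$-disc. By Lemma 1(i) and Fubini's theorem, almost every point of $(S\cap\mathcal D_0)\times[0,1]$ has a neighborhood in $S\times\mathbb R$ that $(x,s)\mapsto\Phi_sx$ maps diffeomorphically onto a $k$-disc. The preimage of $Z$ is null in each such neighborhood, and countably many of them suffice. By Fubini's theorem again, $Z'\cap S$ is null in $S$.

Thus $Z'$ is $(k-1)$-thin, and the minimality of $k$ gives $\mu_0(Z')=0$. This says that $\rho(Z)=0$, so $\rho_{q,\theta}\perp\rho$. If $Z$ is a $k$-thin set carrying $\mu_\theta$, the equality $\int\mu_{\theta'}(Z)\,d\theta'=0$ gives the remaining assertion. ∎

**Corollary 1 (all sampling intervals):** *Assume case (b), and sample a $\mu$-typical trajectory with interval $\tau>0$. For every rational $\tau$, the limiting distribution is singular with respect to $\rho$. For all but countably many $\tau$, it equals $\rho$. If all eigenvalues of $(P,\mu_0)$ are roots of unity, for example if $P$ is mixing, then it equals $\rho$ exactly when $\tau$ is irrational.*

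*Proof.* For $\tau=1/q$ the limit is $\rho_{q,\theta}$, by Birkhoff's theorem. For $\tau=p/q$ we keep every $p$-th sample, so the limit is at most $p\,\rho_{q,\theta}$ and is singular with respect to $\rho$.

The rest is classical [14]. The time-$\tau$ map of an ergodic flow is ergodic unless the flow has an eigenvalue $e^{2\pi i\alpha t}$ with $\alpha\tau\in\mathbb Z\setminus\{0\}$. There are countably many eigenfrequencies $\alpha$, and each $e^{2\pi i\alpha}$ is an eigenvalue of $P$. If it is a root of unity, then $\alpha$ is rational, and hence so is $\tau$. ∎

**The dimension of the natural measure:** The count requires a quantitative form of the singularity in Theorem 2.

**Proposition 1:** *If the perturbation is effective and $\mu_0$ has dimension $D$, then $\rho$ has dimension $D+\kappa=\min(D+1,d)$.*

We use the following result, in which $|\nu|$ denotes total mass.

*Restricted projection estimate* ([9], Theorem 2.1 and the estimate deduced from it in the proof of Theorem 1.1). *Let $I$ be a compact interval of length at most 1. Let $v:I\to\mathbb R^d$ be smooth with $\det(v,v',\dots,v^{(d-1)})\ne0$, and let $\Pi_s$ be the orthogonal projection onto $v(s)^\perp$. For $0<a<b<d-1$ there are $A,\eta>0$ with the following property. Let $\nu$ be a measure on the unit ball with $\nu(B(z,t))\le t^b$ for all $z,t$. Let $0<r<1$, and let $\Sigma\subset I$ be $r$-separated. For $s\in\Sigma$, let $Y_s\subset v(s)^\perp$ be a union of at most $|\nu|r^{-a}$ disjoint balls of radius $r$. Then*

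$$r\sum_{s\in\Sigma}\nu(\Pi_s^{-1}Y_s)\le A|\nu|\,r^\eta. \tag{5}$$

In [9] the projections are onto $\mathrm{span}(\gamma',\dots,\gamma^{(d-1)})$ for a curve with $\det(\gamma',\dots,\gamma^{(d)})\ne0$. To obtain the form above, define $\gamma'=u$ by $u\cdot v^{(j)}=0$ for $j\le d-2$ and $u\cdot v^{(d-1)}=1$. Differentiating shows that $u^{(i)}\cdot v^{(j)}$ is $0$ for $i+j\le d-2$ and $\pm1$ for $i+j=d-1$. So $\gamma$ is nondegenerate and the span is $v^\perp$.

We also use a consequence of Egorov's theorem. A measure of dimension $D$ is exhausted by compact sets $E$ on which the limit defining $D$ is uniform. If $\nu$ is its restriction to such a set, then for every $\varepsilon>0$ and $t\le1$,

$$\nu(B(x,t))\le C_\varepsilon t^{D-\varepsilon}\ \text{ for all }x,\qquad E\text{ is covered by }C_\varepsilon t^{-D-\varepsilon}\text{ balls of radius }t. \tag{6}$$

*Proof of Proposition 1.* By (6), $\rho$ is carried by countably many Lipschitz images of sets $E\times[0,1]$ of upper box dimension at most $D+1$. Its upper local dimension is therefore at most $\min(D+1,d)$ almost everywhere [15]. Put $m=\min(D,d-1)$. For the lower bound it suffices, again by [15], to show that $\rho$ vanishes on sets of Hausdorff dimension less than $m+1$.

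*Step 1: localization.* By Lemma 1(ii), the open subset of $O$ where $K_0,\dots,K_{d-1}$ are independent has full $\mu$-measure. Cover it by countably many flow boxes with closures inside it. Each box is given by a ball $U$, a short interval $I\ni s_0$ of dyadic length, and the smooth solution map $G(x,s)$ from time $s_0$ to time $s$. Put $w=(\partial_xG)^{-1}\partial_sG$. By (4), each curve $w(x,\cdot)$, $x\in U$, satisfies the determinant condition above.

If $m=0$, the bound $|\partial_sG|\ge C^{-1}$ shows that each curve $G(x,\cdot)$ spends time at most $Ct$ in any ball of radius $t$. This gives the lower bound in that case.

Let $m>0$ and fix $0<a<b<m$. Let $U_n$ be the set of $x\in U$ for which (5) holds for the curve $w(x,\cdot)$ with $A=n$ and $\eta=1/n$. These sets cover $U$. So $\mu_{s_0}|_U$ is carried by countably many compact sets $E\subset U$, each satisfying (6) and lying in the closure of some $U_n$. Fix one and set

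$$\nu=\mu_{s_0}|_E,\qquad \lambda=\nu\times ds|_I,\qquad \sigma=G_*\lambda .$$

The measure $\rho$ is absolutely continuous with respect to a countable sum of such measures $\sigma$. Since $a<m$ is arbitrary, it suffices to show that the lower local dimension of $\sigma$ is at least $a+1$ almost everywhere.

*Step 2: removing a small set.* Fix $0<\varepsilon<m-b$, and let $r$ be a small dyadic number. Constants below do not depend on $r$. Cut $I$ into intervals $[s,s+r)$, $s\in\Sigma$. Cover $E$ by the grid cubes $Q$ of diameter $r/2$ that meet it, and choose $x_Q\in U_n$ with $Q\subset B(x_Q,r)$.

Call $Q$ *light* if $\nu(Q)<r^{D+2\varepsilon}$. By (6), the light cubes have total mass at most $Cr^\varepsilon$. For any other cube, let $\nu_Q$ be $r^{2\varepsilon-D}$ times the image of $\nu|_Q$ under $x\mapsto(x-x_Q)/r$. For $t\le1$ and small $r$, (6) gives

$$\nu_Q(B(z,t))\le Cr^\varepsilon t^{D-\varepsilon}\le t^b .$$

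The bound $t^b$ also holds for $t>1$, because $\nu_Q$ is carried by the unit ball.

Let $\Pi_{Q,s}$ be the orthogonal projection onto $w(x_Q,s)^\perp$, and tile this hyperplane by cubes of diameter $r$. Call a tile *heavy* if its preimage has $\nu_Q$-mass greater than $r^a$. There are at most $|\nu_Q|r^{-a}$ heavy tiles. The balls of radius $r$ about their centers split into a bounded number of disjoint families, and (5) applies to each family.

Call a point $(x,t)\in Q\times[s,s+r)$ *bad* if $Q$ is light or if $\Pi_{Q,s}(x-x_Q)/r$ lies in a heavy tile. Summing (5) over $Q$ gives

$$\lambda(\text{bad points})\le C(r^\varepsilon+r^{1/n}). \tag{7}$$

Write $\sigma=\sigma_r^{\rm good}+\sigma_r^{\rm bad}$ for the corresponding decomposition.

*Step 3: from scale $r$ to scale $r^2$.* On the cell $(Q\cap E)\times[s,s+r)$, Taylor's formula reads

$$G(x,t)=G(x_Q,s)+\partial_xG(x_Q,s)\big[x-x_Q+(t-s)\,w(x_Q,s)\big]+O(r^2).$$

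Consider the good points of the cell that are mapped into a given ball $B(y,r^2)$. For them the bracket lies in a fixed ball of radius $Cr^2$. Hence $\Pi_{Q,s}(x-x_Q)/r$ lies in a bounded number of tiles, none of them heavy. The admissible $x$ therefore have $\nu$-mass at most

$$Cr^{a+D-2\varepsilon}\le Cr^{a-4\varepsilon}\nu(Q).$$

For each such $x$, the admissible $t$ lie in an interval of length $Cr^2$, since $|w|$ is bounded below. So these points make up at most a fraction $Cr^{a+1-4\varepsilon}$ of the mass $r\nu(Q)$ of the cell. Every cell that contributes is mapped entirely into $B(y,Cr)$. Summing over the cells,

$$\sigma_r^{\rm good}(B(y,r^2))\le Cr^{a+1-4\varepsilon}\,\sigma(B(y,Cr)). \tag{8}$$

*Step 4: conclusion.* By the Besicovitch covering theorem, the set of $y$ with $\sigma_r^{\rm bad}(B(y,r^2))>\frac12\sigma(B(y,r^2))$ has $\sigma$-measure at most $C|\sigma_r^{\rm bad}|$. By (7) this is summable over dyadic $r$. The Borel–Cantelli lemma and (8) give, for $\sigma$-almost every $y$ and all small dyadic $r$,

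$$\sigma(B(y,r^2))\le Cr^{a+1-4\varepsilon}\,\sigma(B(y,Cr)).$$

Let $\beta$ be the lower local dimension of $\sigma$ at $y$. It is finite almost everywhere, and it can be computed along any geometric sequence of radii. Taking logarithms, dividing by $\log r$ and passing to the lower limit gives $2\beta\ge a+1-4\varepsilon+\beta$. Letting $\varepsilon\to0$ yields $\beta\ge a+1$. ∎

**Proof of Theorem 3:** The last assertion follows from Lemma 2.

*Lower bound.* We may assume $\kappa>0$. Fix small $\delta,\varepsilon>0$. Choose $E\subset\mathcal D_0$ as in (6) with $\mu_0(E)>1-\delta$. By Proposition 1 there is a set $Y$ with $\rho(Y)>1-\delta$ and

$$\rho(Y\cap B(y,t))\le Ct^{D+\kappa-\varepsilon}\quad\text{for all }y,t.$$

Let $\theta_i\in[0,1)$ represent $\theta+i/q$, put $Z=\bigcup_i\Phi_{\theta_i}E$, and let $Z^t$ be its closed $t$-neighborhood. The set $Z^{2\ell}$ is covered by $Cq\ell^{-D-\varepsilon}$ balls of radius $\ell$, with $C$ independent of $q$ and $\theta$. Hence

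$$\int_{Z^\ell}\psi_\ell*\rho_{q,\theta}\ge1-\delta,\qquad \int_{Z^\ell}\psi_\ell*\rho\le\rho(Z^{2\ell})\le\delta+Cq\ell^{\kappa-2\varepsilon}.$$

For $q\le\ell^{-\kappa+3\varepsilon}$ we obtain $\Delta_\ell(q,\theta)\ge1-2\delta-C\ell^\varepsilon$. This proves the uniform convergence to 1, and the lower bound in (3) for every $\theta$.

*Upper bound when $D\le d-1$.* The speed is bounded on $\mathcal X$, so $\|\psi_\ell*(\mu_s-\mu_t)\|_1\le C|s-t|/\ell$. Therefore $\Delta_\ell(q,\theta)\le C/(q\ell)$ and $N_c(\ell,\theta)\le C/(c\ell)$ for every $\theta$. Since $\kappa=1$, this completes the proof in this case.

*Upper bound when $D>d-1$.* Now $\kappa=d-D$. We use the classical Fourier description of Riemann sums [16]. Choose $E$ as in (6) with $\mu_0(E)>1-c/2$. For $0\le\theta<1$ set

$$h_\theta=\psi_\ell*(\Phi_\theta)_*(\mu_0|_E),$$

extend $h_\theta$ periodically in $\theta$, and put

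$$R_q(\theta)=\frac1q\sum_{i=0}^{q-1}h_{\theta+i/q}-\int_0^1h_s\,ds .$$

All these functions are supported in a fixed bounded set, so $\Delta_\ell(q,\theta)\le c/2+C\|R_q(\theta)\|_2$. It follows that $N_c(\ell,\theta)\le C\sum_q\|R_q(\theta)\|_2^2$, with $C$ depending on $c$.

Let $\hat h_j\in L^2(\mathbb R^d)$ be the Fourier coefficients of $\theta\mapsto h_\theta$. The function $R_q$ retains exactly the nonzero frequencies divisible by $q$. A positive integer $j$ has at most $C_\varepsilon j^\varepsilon$ divisors. So, for $0<\varepsilon<1/2$, Parseval's identity gives

$$\int_0^1N_c(\ell,\theta)\,d\theta\le C\sum_{j\ne0}|j|^\varepsilon\|\hat h_j\|_2^2 . \tag{9}$$

We bound the coefficients in two ways. First, (6) gives $\|h_\theta\|_2^2\le\|h_\theta\|_\infty\le C\ell^{-\kappa-\varepsilon}$, so $\sum_j\|\hat h_j\|_2^2\le C\ell^{-\kappa-\varepsilon}$. Second, integration by parts on $[0,1]$, boundary terms included, gives $\|\hat h_j\|_2\le C\ell^{-1-d/2}/|j|$.

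Use the first bound for $|j|\le J=\ell^{-2(d+2)}$ and the second for $|j|>J$. Then (9) becomes

$$\int_0^1N_c(\ell,\theta)\,d\theta\le CJ^\varepsilon\ell^{-\kappa-\varepsilon}+C\ell^{-d-2}J^{-1/2}\le C\ell^{-\kappa-(2d+5)\varepsilon}.$$

Take $\ell_n=e^{-\sqrt n}$, so that $\sum\ell_n^\varepsilon<\infty$. By Markov's inequality and the Borel–Cantelli lemma, almost every $\theta$ satisfies

$$N_c(\ell_n,\theta)\le\ell_n^{-\kappa-(2d+6)\varepsilon}\quad\text{for all large }n.$$

This holds simultaneously for all rational $c$ and $\varepsilon$. Finally, $\ell_{n+1}/\ell_n\to1$, so $\|\psi_\ell-\psi_{\ell_n}\|_1\to0$ uniformly for $\ell\in[\ell_{n+1},\ell_n]$. For such $\ell$ and large $n$ we have $N_c(\ell,\theta)\le N_{c/2}(\ell_n,\theta)$, and (3) follows. ∎

**Application to the circuit:** We now verify the hypotheses for (2).

**Corollary 2:** *For every $V\ne0$ and $\omega>0$, the circuit (2) satisfies (S), and its perturbation is effective on every compact invariant set. If the Lyapunov exponents of $(P,\mu_0)$ have negative sum, then $\rho_{q,\theta}\perp\rho$ for all $q$ and $\theta$. If in addition none of the exponents is zero, then $\mu_0$ has a dimension $D<3$, and (3) holds with $\kappa=\min(1,3-D)>0$.*

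*Proof.* We first show that (S) holds and that $P$ is $C^{1+\alpha}$. Only the piecewise linear case needs an argument. If $u$ has a Lipschitz derivative on $[0,1]$, then

$$\mathrm{Leb}\{|u|\le\varepsilon,\ |\dot u|\ge\varepsilon^{1/3}\}\le C\varepsilon^{1/3}. \tag{10}$$

To see this, cut $[0,1]$ into $O(\varepsilon^{-1/3})$ intervals on which $\dot u$ varies by at most $\varepsilon^{1/3}/2$. Each interval contributes at most $4\varepsilon^{2/3}$.

Let $z_1$ be a breakpoint, and put $z_2=z_1+i_{NL}(z_1)/g$ and $z_3=i_{NL}(z_1)$. Consider the times in one period at which $|x_1-z_1|\le\varepsilon$. Apply (10) successively to $x_1-z_1$, $x_2-z_2$ and $x_3-z_3$, using the corresponding equation of (2) each time. Outside a set of times of measure $C\varepsilon^{1/27}$, we get

$$|x_2-z_2|\le C\varepsilon^{1/3},\qquad |x_3-z_3|\le C\varepsilon^{1/9},\qquad |z_2+V\sin\omega t|\le C\varepsilon^{1/27}.$$

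Since $V\neq0$, the last inequality holds on a set of measure at most $C\varepsilon^{1/54}$. So the time spent within $\varepsilon$ of a switching plane is at most $C\varepsilon^{1/54}$, uniformly for bounded initial data. This proves (S). It also shows that the Jacobian matrices along two $\varepsilon$-close solutions agree outside a set of times of measure $C\varepsilon^{1/54}$. By Gronwall's inequality, $\partial_xP$ is Hölder continuous.

Next, $K_1=p(t)e_3$, where $p$ is a nonzero multiple of $\cos\omega t$. Whatever the characteristic,

$$\mathcal Le_3=-\frac{e_2}{C_2},\qquad \mathcal L^2e_3=\frac1{C_2}\Big(\frac g{C_1}e_1-\frac g{C_2}e_2-\frac1Le_3\Big).$$

By the Leibniz rule, $K_1,K_2,K_3$ span $\mathbb R^3$ at every point of $O$ where $p(t)\ne0$. The perturbation is therefore effective.

Finally, a compactly supported ergodic measure of a $C^{1+\alpha}$ diffeomorphism with no zero Lyapunov exponent has a dimension [17]. Lemma 2 and Theorems 2 and 3 now apply. ∎

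**An example without synchronization:** Suspend a hyperbolic automorphism of the two-torus under a smooth roof function, chosen so that two periodic orbits have incommensurable periods. The resulting Anosov flow preserves a smooth volume and is mixing [18]. Embed its three-dimensional phase space in $\mathbb R^8=\mathbb C^4$ as an attracting invariant manifold of a smooth vector field $f$. Let the phase $\phi$ grow continuously by $2\pi$ between successive returns to the torus.

The two periodic orbits have different mean frequencies. Suppose (1) held along a dense forward orbit. By continuity, $\phi(t)-\phi(0)-r\omega t$ would then be bounded along every orbit, so both mean frequencies would equal $r\omega$. Hence (1) fails along almost every orbit, for every real $r$.

Now put $\zeta(t)=(e^{it},e^{2it},e^{3it},e^{4it})$ and consider the periodic perturbation

$$\dot x=f\big(x-V\zeta(\omega t)\big)+V\omega\,\zeta'(\omega t).$$

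The variable $y=x-V\zeta(\omega t)$ solves $\dot y=f(y)$. Thus $P$ is mixing on its attractor and $D=3$. For small $V$, the phase of $x$, defined by projection to the manifold, differs from that of $y$ by a bounded amount. So there is no PS.

The operator $\mathcal L$ annihilates $f(y)$. Therefore, for $1\le j\le8$,

$$K_j=V\omega^{j+1}\big(\zeta^{(j+1)}(\omega t)+O(1/\omega)\big),$$

with error bound independent of $V$. The vectors $\zeta'',\dots,\zeta^{(9)}$ are independent, by a Vandermonde determinant in $\pm i,\dots,\pm4i$. So for a fixed large $\omega$ the perturbation is effective for every $V\ne0$.

By Theorems 1–3, every commensurate sampling is non-transitive, every $\rho_{q,\theta}$ is singular with respect to $\rho$, and $N_c(\ell,\theta)=\ell^{-1+o(1)}$. This disproves both the finiteness proposed in [1] in the absence of PS and the equality of the sampled and natural measures at small amplitude.

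**Conclusion:** The abundance of non-transitive maps and invariant measures reported in [1] is a general feature of dissipative systems under an effective periodic perturbation. Every commensurate sampling gives a measure singular with respect to the natural one, and the number of failures visible at resolution $\ell$ grows with the exponent $\min(1,d-D)$. These statements concern the full state vector, and they do not assert that a chaotic attractor exists at any particular circuit parameters. Since they hold with or without PS, a test for synchronization must use a stronger property, such as the localization studied in [4,5].
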